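\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}

\begin{document}

\parindent0pt
\parskip1.5ex
\title{Projective varieties as quiver Grassmannians:\\ a proof by tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a representation $V$ of a quiver $Q$, the subrepresentations of a fixed dimension vector ${\bf e}$ form a projective variety, the quiver Grassmannian ${\rm Gr}^Q_{\bf e}(V)$ \cite{Schofield}. Reineke \cite{Reineke} showed that all projective varieties arise in this way, even if $Q$ is required to be acyclic with at most three vertices, $V$ to be Schurian (all endomorphisms are scalar), and ${\bf e}$ to be thin (all entries are at most $1$). This note gives a simpler proof, which also saves a vertex:

\begin{theorem}
Let $X$ be a projective variety, not necessarily irreducible, over an algebraically closed field $k$. Then $X\simeq{\rm Gr}^Q_{(1,1)}(V)$ for a Schurian representation $V$ of a quiver $Q$ with two vertices $1,2$ and all arrows going from $1$ to $2$.
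\end{theorem}

The shortest earlier proof we know is Van den Bergh's, outlined in \cite[Appendix]{RingelAuslander}. It presents $X$ by quadrics and uses an injective module over a quotient of the Beilinson algebra on three vertices. Hille \cite{Hille} extends this to equations of any degree, and traces it back to earlier work of Huisgen-Zimmermann and himself. Ringel \cite{RingelPencil} and Hille \cite[Theorem 1.2]{Hille} reach two vertices, but their modules need no longer be Schurian: for $x_0x_1=0$ in ${\bf P}^1$ they decompose.

All these constructions use symmetric powers, and recover $X$ from commutativity relations or from the equations of the Veronese variety. We use the full tensor power instead. Subrepresentations are then found by intersecting coordinate subspaces, and a single identity between tensors shows that $V$ is Schurian. No reduction to quadrics, Veronese equations or algebra with relations is needed; the price is a larger $V$ and more arrows. Two ingredients are classical: the multilinearization of equations (as in \cite{ATV}), and the recognition of a decomposable tensor from its rows.

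\medskip

We turn to the proof. Let $W=k^{n+1}$, with standard basis $u_0,\ldots,u_n$ and $n\geq1$, and let $X$ be cut out in the space ${\bf P}(W)$ of lines in $W$ by forms $f_1,\ldots,f_r$. Replacing a form $f$ by $x_0^mf,\ldots,x_n^mf$ where necessary, we give them a common degree $d\geq3$. View a tensor $t\in W^{\otimes d}$ as an array $(t_{i_1\ldots i_d})$. Writing each monomial with its indices in increasing order, we turn $f_j$ into a linear form $F_j$ on $W^{\otimes d}$:
$$f_j=\sum_{i_1\leq\cdots\leq i_d}c^j_{i_1\ldots i_d}\,x_{i_1}\cdots x_{i_d},\qquad
F_j(t)=\sum_{i_1\leq\cdots\leq i_d}c^j_{i_1\ldots i_d}\,t_{i_1\ldots i_d}.$$
Thus $F_j(w^{\otimes d})=f_j(w)$ for $w\in W$.

Fixing all indices of $t$ except the $s$-th gives a vector in $W$, which we call a \emph{row of $t$ in direction $s$}. Let $Q$ have one arrow $1\to2$ for each choice of $s$ and of the fixed indices. Define $V$ by
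$$V_1=\bigcap_j\ker F_j\subseteq W^{\otimes d},\qquad V_2=W,$$
each arrow sending a tensor to the corresponding row.

Let $K\subseteq V_1$ and $L\subseteq W$ be lines. A tensor has all its rows in direction $s$ in $L$ exactly when it lies in $W^{\otimes(s-1)}\otimes L\otimes W^{\otimes(d-s)}$. So $(K,L)$ is a subrepresentation if and only if
\begin{equation}\label{lines}
K\ \subseteq\ \bigcap_{s=1}^d\,W^{\otimes(s-1)}\otimes L\otimes W^{\otimes(d-s)}\ =\ L^{\otimes d},
\end{equation}
where the equality is read off from any basis of $W$ containing a generator of $L$. As $L^{\otimes d}$ is a line, this says $K=L^{\otimes d}$. Since $F_j(w^{\otimes d})=f_j(w)$, the line $L^{\otimes d}$ lies in $V_1$ exactly when $L\in X$. Hence ${\rm Gr}^Q_{(1,1)}(V)\subseteq{\bf P}(V_1)\times{\bf P}(W)$ is the graph of the morphism $X\to{\bf P}(V_1)$, $L\mapsto L^{\otimes d}$, and is therefore isomorphic to $X$.

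It remains to see that $V$ is Schurian. Let $(a,b)$ be an endomorphism, with $a$ acting on $V_1$ and $b$ on $W$. Applying $b$ to all rows in direction $s$ is the same as applying $b$ to the $s$-th tensor factor; call this operator $b_s$. Compatibility with the arrows thus reads
$$a(t)=b_1(t)=\cdots=b_d(t)\qquad\mbox{for all }t\in V_1.$$
For any $w\in W$, the tensor $t=w\otimes u_1\otimes u_0^{\otimes(d-2)}$ lies in $V_1$: its non-zero entries have $i_2>i_3$, and no $F_j$ involves such entries. Now $b_1(t)=b_2(t)$ gives
$$b(w)\otimes u_1=w\otimes b(u_1).$$
So $b(w)=\lambda w$ for all $w$, where $\lambda$ is the coefficient of $u_1$ in $b(u_1)$. Then $a=b_1|_{V_1}$ is multiplication by $\lambda$ as well. This completes the proof.

\medskip

\emph{Remark.} The isomorphism also respects the natural scheme structure of the quiver Grassmannian. Indeed, extend scalars to a commutative $k$-algebra and read ``line'' as ``direct summand of rank one''. Locally $L$ is generated by a member of a basis, so (\ref{lines}) still holds, and an inclusion between two such summands is an equality. Hence ${\rm Gr}^Q_{(1,1)}(V)$ has the same functor of points as the subscheme defined by the $f_j$. If we start from generators of the ideal of $X$, this subscheme is $X$, because our adjustment of degrees does not change the ideal on any chart $x_i\neq0$. In particular, the theorem holds for all projective schemes over $k$.

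\end{document}
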